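\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dto}{\dashrightarrow}

\title{Linear Correlation for Varieties of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We prove a correlation theorem in which the number of factors is bounded,
by a bound of the best possible order. Let $X\to B$ be a family of
varieties of general type. Write $M$ for the closure of the image of $B$ in
the moduli space of canonical models. Its dimension $v$ is the {\em
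variation} of the family. Write $X^n_B$ for the component of the $n$th
fiber product which dominates $B$.

\begin{thm}[Linear Correlation Theorem]
For each $d\ge1$ there is a constant $C_d$ with the following property.
Suppose that the general fiber of a proper morphism $X\to B$ of integral
varieties is integral, of dimension $d$, and of general type. Then for every
$$n\ \ge\ C_d\,(v+1)$$
there is a dominant rational map from $X^n_B$ to a variety of general type
of dimension $v+nd$, generically finite on the general fiber of
$X^n_B\to B$. It is even enough that $n\ge C_d(\rho+1)$, where $\rho\le v$
is the dimension of the fibers of the maximal rationally connected
fibration of $M$.
\end{thm}

The bound does not involve the volume of the fibers, their automorphisms, or
their degenerations. Its dependence on $v$ cannot be improved:

\begin{thm}
For all $d\ge1$ and $v\ge0$ there is a family of $d$-dimensional varieties
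of general type, of variation at most $v$, such that $X^n_B$ is rationally
connected whenever $n<\frac{4d+2}{3}(v+1)$.
\end{thm}

Thus the least exponent which works for all families of surfaces of
variation at most $v$ lies between $\frac{10}{3}(v+1)$ and an absolute
constant times $v+1$. We do not determine the best constant, and the one
given by our proof is large.

Caporaso, Harris, and Mazur \cite{CHM} proved the correlation theorem for
curves and conjectured it in general. Hassett \cite{H} proved it for
surfaces, using the moduli space of stable surfaces. Abramovich \cite{A}
proved it in all dimensions, and identified the variety of general type as
a moduli space $W_n$ of $n$-pointed fibers. Ascher and Turchet \cite{AT}
treated pairs. In these theorems $n$ depends on the family in an
unspecified way. Exact answers are known for some particular families; for
instance, the moduli space of $n$-pointed hyperelliptic curves of genus $g$
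is of general type precisely when $n\ge 4g+7$ \cite{BM,S}.

We use the same space $W_n$, but we do not construct pluricanonical forms
on it. Instead we suppose that it is uniruled. The theorem of Campana and
P\u aun \cite{CP} then gives a very positive foliation on $W_J$, for $J$ a
fraction of $n$, and the leaves of such a foliation have small degree. We
obtain a contradiction from two facts:
\begin{enumerate}
\item Because of the symmetry among the marked points, a suitable
projection of a leaf is a fiber product with many factors.
\item A fiber product with many factors has large degree.
\end{enumerate}
For the second fact we need a lower bound for the contribution of the base.
The fibers may have large automorphism groups, and our bound loses a power
of the degree of the fibers for each dimension of the base. However, each
factor of the product gains one power of that degree. This is why a number
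of factors proportional to $v$ is enough.

Section two collects what we need about stable varieties. In section three
we construct birational invariants whose heights are polynomially bounded.
Section four uses them to prove the second fact. Section five proves the
first fact and Theorem 1. The last section contains the proof of Theorem 2
and some consequences of Theorem 1.

Theorem 1 holds over any field of characteristic zero. The space $W_n$ is
defined over the ground field and being of general type is a geometric
property, so we work over $\C$.

\section{Pointed Stable Varieties}

A {\em family} will mean a morphism $X\to B$ as in Theorem 1. Only its
generic fiber matters, so we shrink $B$ and change birational models freely.
Unless stated otherwise, $F$ is the canonical model \cite{BCHM} of a general
fiber. Its automorphism group is finite. We use the following known results.

\begin{enumerate}
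\item[(A)] There is an integer $q=q(d)$ such that $|qK_F|$ is birational for
every $d$-dimensional $F$ of general type \cite{HM,Ta,Ts}. For surfaces one
can take $q=5$ \cite{Bom}.

\item[(B)] Stable varieties of given dimension and volume form a proper
Deligne--Mumford stack with projective coarse space \cite{K1}. Let
$\mathcal X\to T$ be a stable family over a smooth projective base, whose
general fiber has canonical singularities. Then $K_{\mathcal X/T}$ is nef,
and it is big if the moduli map is generically finite \cite{Fu},
\cite[\S2]{PX}. If $T$ is a curve, then $\mathcal X$ has canonical
singularities, by inversion of adjunction.

\item[(C)] If $Y\to C$ is a fibration of a projective variety with canonical
singularities over a smooth curve, then the direct image of $\cO(mK_{Y/C})$
is nef for all $m\ge1$ \cite{V}.

\item[(D)] On a smooth projective variety, call a curve class {\em movable}
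if it is nonnegative on all effective divisors. The closed cone of movable
classes is generated by images of complete intersections of ample divisors
on birational models. The canonical class is pseudoeffective if and only if
the variety is not uniruled \cite{BDPP}.
\end{enumerate}

By (D), pseudoeffectivity can be tested on curves meeting a given dense open
set. If the variety is fibered over a curve, horizontal curves suffice. We
also use the following elementary remark. If $G$ and $G'$ are nef and $G'-G$
is pseudoeffective, then an intersection number of nef classes does not
decrease when $G$ is replaced by $G'$.

Given a family, let $W_n$ be the closure of the image of $X^n_B$ in the
coarse space of the $n$th fiber product of the universal stable variety. It
is a projective variety of dimension $v+nd$. Its general point is an
isomorphism class $(F,p_1,\dots,p_n)$, and the map $F^n\to W_n$ is
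generically finite onto its image. Theorem 1 will follow once we show that
$W_n$ is of general type.

The relative canonical class at $p_i$ gives a nef $\Q$-divisor class
$\psi_i$ on $W_n$. We put
$$\Psi_n=\psi_1+\dots+\psi_n .$$
By (B) the class $\psi_1$ is big on $W_1$. The map $W_n\to (W_1)^n$ is
generically finite onto its image and dominates each factor, so $\Psi_n$ is
big as well. A general point of $F$ has trivial stabilizer. Hence for $j\ge1$
the map $W_{j+1}\to W_j$ is a family with general fiber $F$, and its $k$th
fiber product is birational to $W_{j+k}$.

\begin{lm}
Let $Y\to T$ be a family with $Y$ and $T$ smooth and projective, and let
$\psi$ be the pull back of $\psi_1$ under $Y\dto W_1$. Then $K_{Y/T}-\psi$ is
represented by a $\Q$-divisor which has nonnegative coefficient along every
prime divisor whose image in $T$ has codimension at most one.
\end{lm}
The two $\Q$-line bundles are identified on a dense open set, and this
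defines the divisor. Along horizontal divisors the coefficients are
nonnegative because $F$ has canonical singularities. For the others we cut
by general hyperplanes and assume that $T$ is a curve. Choose a finite cover
$T'\to T$ over which there is a stable model $\mathcal X$, and let $Y'$ be
the normalization of $Y\times_TT'$. The pull back of $K_{Y/T}$ to $Y'$
exceeds $K_{Y'/T'}$ by the conductor. Since $\mathcal X$ has canonical
singularities, $K_{Y'/T'}$ is at least the pull back of $K_{\mathcal X/T'}$,
which is the pull back of $\psi$. $\square$

\section{Invariants of Small Height}

Let $\K$ be the algebraic closure of the function field of a smooth
projective curve $C_0$. A point $x\in\PP^m(\K)$ is given by a morphism
$x:C\to\PP^m$ from a finite cover of $C_0$, and its height is
$$\hgt x=\deg x^*\cO(1)/\deg(C/C_0).$$
A different choice of $C_0$ only rescales all heights, which does not affect
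our inequalities. The height of a polynomial, a linear subspace, or a
subvariety is that of its projective coefficient vector, Pl\"ucker point, or
Chow point. Heights of polynomials are additive in products, by Gauss's
lemma. If $T$ has dimension $e$ and is defined over $\C(C)$, and
$\mathcal T\subset C\times\PP^m$ is its closure, then
$$\hgt T=H^{e+1}\cdot\mathcal T/\deg(C/C_0),$$
where $H$ is the hyperplane class. In particular, a component of a proper
intersection of two hypersurfaces of degrees at most $D$ and heights at most
$\eta$ has degree at most $D^2$ and height at most $2D\eta$.

In this section and the next, $D\ge2$ is a real number. The letter $c$
denotes a constant which depends only on the dimensions $a$ and $d$, and
which may change from line to line. The {\em branch divisor} of a dominant,
generically finite rational map to a smooth variety is the reduced branch
divisor of the corresponding finite normal cover.

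\begin{lm}
Let $T\subset\PP^a_\K$ be irreducible, of degree at most $D$ and height at
most $\eta$. Let $g:T\dto\PP^m$ satisfy
$$\hgt g(x)\le D(\eta+\hgt x)$$
on a dense open subset of $T$. Then each of the following has degree at most
$D^c$ and height at most $D^c\eta$:
\begin{enumerate}
\item the closure of $g(T)$;
\item if $g$ is dominant and $m=\dim T$, the irreducible polynomial $Q$ with
$Q(g,y)=0$, where $y$ is a ratio of general linear forms on $\PP^a$ with
complex coefficients;
\item under the same hypothesis, the branch divisor of $g$.
\end{enumerate}
\end{lm}
We may assume that $T$ and $g$ are defined over $\C(C_0)$. Take a smooth
projective model of $T$ over $C_0$ which maps to $\PP^a$ and $\PP^m$. Let $H$
and $G$ be the two hyperplane classes on it, and let $\Phi$ be the class of
a fiber. By (D), the class $D(H+\eta\Phi)-G$ is pseudoeffective. Put
$e=\dim T$ and $i=\dim g(T)$. The general fiber of $g$ has degree at least
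one with respect to $H$, so
\begin{align*}
\deg \overline{g(T)}&\le G^iH^{e-i}\Phi\le D^{i+1},\\
\hgt \overline{g(T)}&\le G^{i+1}H^{e-i}\le D^{i+1}\bigl(1+(i+1)D\bigr)\eta .
\end{align*}
This proves the first assertion. Applying it to
$(g,y):T\dto\A^{m+1}\subset\PP^{m+1}$ gives the second. The function $y$
generates $\K(T)$ over $\K(g)$. So in $\A^m$ the equation of the branch
divisor divides the product of the leading coefficient and the discriminant
of $Q$ with respect to $y$. This gives the third. $\square$

The next proposition says that pointed varieties of general type are
separated, up to finite ambiguity, by birational invariants of polynomial
size.

\begin{prop}
Let $X\subset B\times\PP^a$ be a family of $d$-dimensional varieties of
general type, of degree at most $D$. There is a rational map $I$ from $W_1$
to a projective space, generically finite onto its image, such that
$$\hgt I(X_b,x)\le D^c(\hgt X_b+\hgt x)$$
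for all $\K$-points $(b,x)$ of a dense open subset of $X$.
\end{prop}
We use induction on $d$, starting from $d=0$, where $W_1$ is a point. A
general linear projection with complex coefficients does not increase
degrees or heights. So we may assume that $a=d+1$. In this proof $F$ denotes
the hypersurface $X_b$. Let $\varphi(y_1,\dots,y_{d+1})$ be its affine
equation, scaled so that one coefficient is $1$. Let $\delta\le D$ be its
degree and $\eta$ its height. Each construction below is made at the generic
point of an irreducible complex variety of parameters. It commutes with
specialization on a dense open subset, and the estimates refer to
$\K$-points of that subset.

\medskip\noindent{\em Step 1: Pluricanonical forms.}
Every regular $q$-canonical form on a resolution of $F$ can be written as
$$P\cdot\left(\frac{dy_1\wedge\dots\wedge dy_d}
{\partial\varphi/\partial y_{d+1}}\right)^{q},
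\qquad \deg P\le q(\delta-d-2).$$
We claim that the space $E$ of all polynomials $P$ which occur has height at
most $D^c\eta$.

We may assume that $F$ is defined over $\C(C_0)$. Its closure
$Y\subset C_0\times\PP^{d+1}$ is a divisor of class
$\mathcal L\boxtimes\cO(\delta)$ with $\deg\mathcal L=\eta$. The direct image
of $\omega^q_{Y/C_0}$ is the quotient of
$$\mathcal L^q\otimes H^0\bigl(\PP^{d+1},\cO(q(\delta-d-2))\bigr)$$
by a direct sum of copies of $\mathcal L^{q-1}$. It contains the
corresponding direct image for a resolution of $Y$, which is nef by (C). The
preimage of the latter in the displayed bundle therefore has nonnegative
degree, and its generic fiber is $E$. Hence $\hgt E\le q\eta\dim E$, as
claimed.

\medskip\noindent{\em Step 2: A function determined by two points.}
Let $p\in F$ be general, and let $\xi$ be a basis of the cotangent space at
$p$. Order the monomials in $\xi$ by degree and then lexicographically. A
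nonzero $q$-canonical form has a first nonzero Taylor term at $p$. This is a
scalar times a monomial times $(\xi_1\wedge\dots\wedge\xi_d)^q$, and it
depends only on the form, $p$, and $\xi$. There is a unique regular form
$s_{p,\xi}$ for which the monomial is as late as possible and the scalar is
$1$, because the difference of two such forms would have a later monomial.

Let $u=(p,\xi,p',\xi')$ consist of two such choices. Expressing the bases in
terms of $dy_1,\dots,dy_d$, we view $u$ as a point of
$$U=F\times F\times\A^{2d^2}.$$
In the affine coordinates $y_i$, this variety has degree at most $D^2$ and
height at most $2D\eta$. Put
$$z_u=s_{p,\xi}/s_{p',\xi'} .$$
For general $u$ this function is not constant, since the numerator vanishes
at $p$ and the denominator does not.

A nonzero form vanishes at $p$ to order at most $q\delta^2$. By implicit
differentiation, its Taylor coefficients up to that order are linear forms
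in $P$ whose coefficients are rational functions of $(\varphi,p,\xi)$. These
can be written over a common denominator, with all degrees at most $D^c$.
The entries of a reduced echelon basis of $E$ are ratios of Pl\"ucker
coordinates. Thus $s_{p,\xi}$ is found by solving a linear system of size at
most $D^c$, whose entries have joint height at most $D^c(\eta+\hgt u)$. By
Cramer's rule, $z_u=P/P'$, where the coefficients of $P$ and $P'$ have joint
height at most $D^c(\eta+\hgt u)$.

\medskip\noindent{\em Step 3: A covering of $\PP^d$.}
For general $x\in F$, let $F'$ be the component through $x$ of the fiber of
$z_u$. It is of general type, being a component of a general fiber of a map
from a variety of general type. It is a component of
$\{\varphi=P-z_u(x)P'=0\}$, so
$$\deg F'\le D^c,\qquad \hgt F'\le D^c(\eta+\hgt u+\hgt x).$$
The varieties $F'$ form a family whose total space is birational to the
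space of triples $(b,u,x)$. Let $I'$ be the map which the inductive
hypothesis provides for this family. After composing it with a general
linear projection, we may assume that $x\mapsto I'(F',x)$ maps a general
$F'$ dominantly to $\A^{d-1}$. Then
$$g_u:F\dto\A^d\subset\PP^d,\qquad g_u(x)=\bigl(z_u(x),I'(F',x)\bigr)$$
is dominant, and $\hgt g_u(x)\le D^c(\eta+\hgt u+\hgt x)$. By Lemma 2 its
branch divisor $\Delta_u$ has height at most $D^c(\eta+\hgt u)$.

\medskip\noindent{\em Step 4: Elimination of $u$.}
Using a Segre embedding, regard
$$J(u,x)=\bigl(\Delta_u,g_u(x)\bigr)$$
as a point of a projective space. Its height is at most
$D^c(\eta+\hgt u+\hgt x)$. We define $I(F,x)$ to be the Chow point of the
closure of $J(U,x)$. Lemma 2, applied to $U$, gives the required bound for
its height. Every step of the definition is birationally invariant, so $I$
factors through $W_1$.

The complement of a divisor in $\PP^d$ has finitely generated fundamental
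group, and so has only finitely many coverings of a given degree. Hence a
value of $J$ determines $(F,x)$ up to finitely many possibilities. If the
general fiber of $I$ in $W_1$ were infinite, infinitely many different
$(F,x)$ would give dense constructible subsets $J(U,x)$ of one irreducible
variety. Countably many such subsets have a common point, which is a
contradiction. $\square$

\section{Fiber Products Have Large Degree}

Let $\Lambda\dto P$ be a rational map from an irreducible variety to a
projective one. Its {\em Stein image} $\bar\Lambda$ is the normalization of
the closure of the image in the function field $\C(\Lambda)$. Thus
$\bar\Lambda\to P$ is finite, and the general fiber of
$\Lambda\dto\bar\Lambda$ is irreducible.

\begin{prop}
There are an integer $A\ge2$ and a number $0<\epsilon\le1$, depending only on
$d$, with the following property. Let $X\to B$ be a family, and let
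$\pi:X\dto Z$ be a rational map with irreducible general fiber such that
$X\dto B\times Z$ is dominant. Let $k\ge A(\dim B+1)$, and let $\Lambda$ be a
component of a general fiber of $X^k_B\dto Z^k$. Assume that $\Lambda$ is
rationally connected. If its Stein image $\bar\Lambda$ in $W_k$ has dimension
$N>0$, then
$$\Psi_k^N\cdot\bar\Lambda\ \ge\ (\epsilon k)^N .$$
\end{prop}
Lower bounds for intersection numbers on the base of a stable family are
also proved in \cite{CPT}. Here we need a bound which holds on the coarse
moduli space, relative to $Z$, and with polynomial dependence on the degree.
The proof has four steps.

\medskip\noindent{\em Step 1: We may assume that the general fiber of
$X^k_B\dto Z^k$ is irreducible.}
Let $\Omega$ be an algebraic closure of $\C(B)$, and let $\C(Z')$ be the
algebraic closure of $\C(Z)$ in the field $\C(X)\otimes_{\C(B)}\Omega$. It is
finite over $\C(Z)$, because it is linearly disjoint from $\Omega$ over
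$\C$. The Galois group of $\Omega/\C(B)$ acts on $\C(Z')$, with fixed field
$\C(Z')\cap\C(X)=\C(Z)$. The kernel of this action defines a Galois cover
$B'\to B$ with the same group as $Z'\to Z$, and $X'=X\times_BB'$ is
birational to $X\times_ZZ'$. In particular, a general fiber of $X'\dto Z'$
maps birationally to a fiber of $\pi$.

The field $\C(Z')$ remains algebraically closed after any extension of
$\Omega$. So the general fiber of $X'\times_{B'}B''\dto Z'$ is irreducible
for every variety $B''$ dominating $B'$. By induction on $k$, the general
fiber $\Lambda'$ of $(X')^k_{B'}\dto (Z')^k$ is irreducible. The map
$\Lambda'\to X^k_B$ is generically injective, since the first coordinate of
the image determines the point of $B'$. The components of a general fiber of
$X^k_B\dto Z^k$ are conjugate, so we may take $\Lambda$ to be its image. We
now replace $(X,B,Z)$ by $(X',B',Z')$.

We take $B$ and $Z$ smooth and projective. Since $\Lambda$ dominates $B$, the
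variety $B$ is rationally connected, and $H^1(B,\cO_B)=0$.

\medskip\noindent{\em Step 2: A map recording the moduli of $F\dto Z$.}
Let $F_z$ be a general fiber of $F\dto Z$. It may be reducible, and its
components are of general type. Put
$$e=\dim F_z,\qquad \nu=K_F^e\cdot F_z,\qquad D=2q^e\nu .$$
A general $(d+2)$-tuple $s$ of sections of $qK_F$ maps $F_z$ birationally to
a subvariety of $\PP^{d+1}$ of degree at most $q^e\nu$. Thus $q^e\nu\ge1$,
and $F_z$ has at most $D$ components.

Apply Proposition 1 to the family of all the varieties $s(F')$, where $b$,
$z$, $s$, and the component $F'$ of $F_z$ vary. Compose the resulting
invariant of $(F',x)$ with a general projection to $\PP^e$. This gives a map
$\phi:X\dto\PP^e$ which does not depend on $s$, is generically finite on each
$F'$, and satisfies
\begin{equation}
\hgt\phi(x)\le D^c\bigl(\hgt s(F')+\hgt s(x)\bigr)
\end{equation}
for $(x,s)$ in a dense open set. We obtain dominant, generically finite maps
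$$g=(\pi,\phi):F\dto R=Z\times\PP^e .$$
By Lemma 2 we have $\deg g\le D^c$. Since $\phi$ is a birational invariant of
$(F',x)$, an automorphism of $F$ which preserves $\pi$ also preserves $g$.
Hence
\begin{equation}
|\operatorname{Aut}(F/Z)|\le D^c .
\end{equation}

Let $\Delta\subset B\times R$ be the union of those components of the branch
divisor of $X\dto B\times R$ which dominate both factors. Because
$H^1(B,\cO_B)=0$, we have $\cO(\Delta)=\mathcal L\boxtimes\mathcal L'$. So
there is a rational map
$$\beta:B\dto|\mathcal L'|,\qquad b\mapsto\Delta_b .$$
Let $r\le\dim B$ be the dimension of its image. The map $g$ is branched only
along $\Delta_b$ and a fixed divisor, and there are finitely many coverings
with given degree and branch divisor. Therefore the maps $F\dto Z$ are all
isomorphic for general $b$ in one component of a general fiber of $\beta$.

\medskip\noindent{\em Step 3: Positivity on the base.}
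Choose a generically finite cover $B^*\to B$, with $B^*$ smooth and
projective, such that $\beta$ is a morphism on $B^*$, there is a stable model
$\mathcal X\to B^*$, and the closure $\Gamma\subset\mathcal X\times Z$ of the
graph of $\pi$ is flat over $B^*$. Let $\psi=K_{\mathcal X/B^*}$, and let
$[z]$ be the pull back to $\Gamma$ of the class of a point of $Z$. Define a
divisor class $\theta$ on $B^*$ by pushing forward $\psi^{e+1}\cdot[z]$ from
$\Gamma$. For a curve $C\to B^*$, flatness gives
$$\theta\cdot C=\psi^{e+1}\cdot\Gamma_{C,z},$$
where $\Gamma_{C,z}$ is a general fiber of $\Gamma\times_{B^*}C\to Z$. So
$\theta$ is nef. We claim that
\begin{equation}
D^c\theta-\beta^*H\quad\mbox{is pseudoeffective.}
\end{equation}

It suffices to test this on a smooth curve $C\to B^*$ passing through a
general point. We measure heights with $C_0=C$. By (B) and (C), the direct
image $\mathcal E$ of $\cO(qK_{\mathcal X_C/C})$ is nef. Fix $\delta>0$. On
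the projective bundle of lines in $\mathcal E^{\oplus(d+2)}$, with fiber
class $\Phi$, the class $\cO(1)-\delta\Phi$ is not pseudoeffective, because
symmetric powers of a nef bundle are nef. By (D) there is a finite cover
$C'\to C$ and a line subbundle of the pull back of
$\mathcal E^{\oplus(d+2)}$, of degree greater than $-\delta\deg(C'/C)$,
whose generic fiber lies in any prescribed dense open set. We use this line
as the tuple $s$. Then, for general $z\in Z(\C)$,
$$\hgt s(F_z)\ \le\ (q\psi+\delta\Phi)^{e+1}\cdot\Gamma_{C,z}
\ =\ q^{e+1}\,\theta\cdot C+(e+1)q^e\nu\delta .$$
Call the right side $\eta$.

Let $y$ be a ratio of general complex linear forms in $s$. It separates the
points of a general fiber of $g$. By (1) and Lemma 2, each component of $F_z$
satisfies an equation $Q(\phi,y)=0$ of degree at most $D^c$ and height at
most $D^c\eta$. Multiply these equations, and give $\phi$ a general complex
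value $w$. We get a polynomial in $y$, again of degree at most $D^c$ and
height at most $D^c\eta$, whose roots are the values of $y$ on
$g^{-1}(z,w)$. Its discriminant has at most $D^c\eta\deg(C'/C)$ zeros on
$C'$. This bounds the number of branch points of the covering of $C'$ defined
by $g^{-1}(z,w)$.

On the other hand, pull $\Delta$ back to $C'\times R$ and discard the
components lying over points of $C'$. What remains is reduced, has class
$\beta^*H\boxtimes\mathcal L'$, and is part of the branch divisor of
$X\times_BC'\dto C'\times R$. It meets $C'\times\{(z,w)\}$ transversally in
$\beta^*H\cdot C'$ points. Each of these is a general point of a component of
the branch divisor, so each is a branch point of our covering. Thus
$\beta^*H\cdot C\le D^c\eta$. Letting $\delta$ tend to zero proves (3).

\medskip\noindent{\em Step 4: The degree of the product.}
Let $B_1\subset B^*$ be a general complete intersection of dimension $r$, and
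let $m$ be the degree of $B_1\to\beta(B^*)$. By (3),
$$\theta^r\cdot B_1\ge D^{-cr}m .$$
Let $\Lambda_1$ be the fiber, over our general point $(z_1,\dots,z_k)$ of
$Z^k$, of the $k$th fiber product of $\Gamma$ over $B_1$. This fiber product
is flat over $B_1$, so $\Lambda_1$ has no components other than the main
components of $\Lambda\times_BB_1$. It has dimension $N'=r+ke$.

Expand $(\psi_1+\dots+\psi_k)^{N'}\cdot\Lambda_1$. All terms are nonnegative,
and we keep those in which $r$ exponents are $e+1$ and the others are $e$.
Pushing forward to $B_1$, we find
\begin{equation}
\Psi_k^{N'}\cdot\Lambda_1\ \ge\
\binom kr\frac{N'!}{e!^{\,k}(e+1)^r}\;\nu^{k-r}D^{-cr}m\ >\ 0 .
\end{equation}

Let $\Lambda_2$ be the closure of the image of $\Lambda$ in
$\beta(B^*)\times W_k$. By the end of Step 2, its fiber over a general point
of $\beta(B^*)$ is a finite union of images of products
$F_{z_1}\times\dots\times F_{z_k}$. So $\dim\Lambda_2\le N'$. By (4), its
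image in $W_k$ has dimension at least $N'$. Hence $N=N'$, the map
$\Lambda_2\to W_k$ is generically finite onto its image, and $\bar\Lambda$
dominates $\Lambda_2$.

The degree of $\Lambda_1\to\Lambda_2$ is at most $mD^c$. Indeed, there are
$m$ choices for the point of $B_1$. Two general points of $\Lambda_1$ over the
same point of $B_1$, with the same image in $W_k$, differ by an automorphism
$\sigma$ of $F$ such that $\pi(\sigma p_1)=\pi(p_1)$. As $p_1$ is general,
$\sigma$ preserves $\pi$, and (2) applies. Therefore
$$\Psi_k^N\cdot\bar\Lambda\ \ge\
\binom kr\frac{N!}{e!^{\,k}(e+1)^r}\;\nu^{k-r}D^{-c(r+1)} .$$

Fix this value of $c$, and take $A\ge c+2$. Then $k-r\ge c(r+1)$. Since
$D=2q^e\nu$ and $q^e\nu\ge1$, we get
$$\nu^{k-r}D^{-c(r+1)}\ \ge\ q^{-ek}\,2^{-c(r+1)}\ \ge\ (4^cq)^{-N}.$$
Also $e!^{\,k}(e+1)^r\le(d+1)^N$. If $e=0$ then $N=r\le k/2$, and
$\binom krN!\ge(k/2)^N$. If $e>0$ then $N\ge k$, and $N!\ge(k/3)^N$. So the
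proposition holds with $1/\epsilon=3\cdot4^cq(d+1)$. $\square$

\section{Proof of the Linear Correlation Theorem}

We use slopes with respect to a movable class, for which see \cite{GKP} and
\cite[\S2]{CP}. Harder--Narasimhan filtrations exist, and the largest and
smallest slopes $\mu_{\max}$ and $\mu_{\min}$ are additive in reflexive
tensor products. We need one more result.
\begin{enumerate}
\item[(E)] If a foliation on a smooth projective variety has $\mu_{\min}>0$
for some movable class, then its general leaf is algebraic and has
rationally connected closure \cite[Theorem 1.1]{CP}.
\end{enumerate}
From now on a leaf means the closure of a general leaf.

We first show that a very positive foliation has leaves of small degree. The
argument is the method of jets along the leaves, due to Bogomolov and
McQuillan \cite{BMc} and to Bost \cite{Bos}.

\begin{lm}
Let $\alpha$ be a movable class on a smooth projective variety $V$, and let
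$\cH$ be a foliation with $\mu_{\min}(\cH)\ge t>0$. Let $u:V\dto P$ be a
rational map to a projective variety, and let $L$ be a nef $\Q$-divisor on
$P$. If the Stein image $\bar\Lambda$ of a leaf has dimension $N>0$, then
$$L^N\cdot\bar\Lambda\le\left(\frac{2\,u^*L\cdot\alpha}{t}\right)^N .$$
\end{lm}
Consider the subfield of $\C(V)$ generated by the function field of the
image of $u$ and the first integrals of $\cH$. Replace $P$ by a model of its
algebraic closure in $\C(V)$. The image of a leaf is then birational to
$\bar\Lambda$, and we denote it by the same symbol. By continuity we may
assume that $L$ is ample.

For $m$ large and divisible, map $H^0(P,mL)\otimes\cO_V$ to the sheaf of jets
of $u^*(mL)$ along $\cH$, of sufficiently high order. This makes sense
outside a set of codimension two. The image has nonnegative degree, and its
rank is $h^0(\bar\Lambda,mL)$. Filter it by the order of vanishing. The $i$th
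graded piece is a subsheaf of
$\operatorname{Sym}^i\cH^\vee\otimes u^*(mL)$, so its slope is at most
$m\,u^*L\cdot\alpha-it$. If $r_i$ is its rank, we get
$$t\sum_i i\,r_i\ \le\ m\,(u^*L\cdot\alpha)\sum_i r_i .$$
The sections come from a variety of dimension $N$, so
$r_i\le\binom{i+N-1}{N-1}$. Moreover
$\sum r_i\sim m^N(L^N\cdot\bar\Lambda)/N!$. The average of $i$ is smallest
when the lowest orders are filled first, so it is at least
$$\left(\frac N{N+1}+o(1)\right)m\,(L^N\cdot\bar\Lambda)^{1/N}.$$
The lemma follows. $\square$

Now fix a family and an integer $n$. Let $W\to W_n$ be a projective
resolution which is equivariant for the symmetric group $S_n$. Let $\gamma$
be a nonzero $S_n$-invariant movable class on $W$. The number
$$h=\psi_i\cdot\gamma$$
is independent of $i$, and it is positive because $\Psi_n$ is big.

Put $\cK_j=\C(W_j)$, so that $\cK_1\subset\dots\subset\cK_n$. Choose smooth
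projective models $V_j$ of these fields, with morphisms $V_{j+1}\to V_j$,
such that the map $\pi_j:W\dto V_j$ sends no divisor into codimension two.
This is possible, because for any model only finitely many divisors are at
fault, and they induce divisorial valuations of $\cK_j$ which we can extract.
Define a movable class $\gamma_j$ on $V_j$ by
$$L\cdot\gamma_j=\pi_j^*L\cdot\gamma .$$
Slopes on $V_j$ always refer to $\gamma_j$.

Since $\pi_j$ is flat in codimension one, pulling back to $W$ and taking
reflexive hulls preserves slopes and saturations. So we may compute on $W$,
where the symmetric group acts. Saturated subsheaves of a sheaf on $V_j$
correspond to those saturated subsheaves of its pull back whose generic fiber
is defined over $\cK_j$. At a prime divisor $E\subset W$, the sheaf
$\pi_j^*T_{V_j}$ is determined by the ring $\cO_{W,E}\cap\cK_j$. It is
therefore preserved by $S_j$.

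Apply Lemma 1 to $V_{j+1}\to V_j$ and pull back to $W$. By the choice of the
models the result is effective, so
\begin{equation}
K_{V_{j+1}}\cdot\gamma_{j+1}\ \ge\ K_{V_j}\cdot\gamma_j+h
\qquad(1\le j<n).
\end{equation}
Note also that $K_{V_n}\cdot\gamma_n=K_W\cdot\gamma$.

We will use the following observation twice.
\begin{enumerate}
\item[($*$)] Let $E$ be a vector space over $\cK_j$, and let $1\le j\le m$.
A subspace of $E\otimes\cK_{m+1}$ which is defined over $\cK_m$ and invariant
under permutations of $p_{j+1},\dots,p_{m+1}$ is defined over $\cK_j$.
\end{enumerate}
Indeed, such a subspace is independent of $p_{m+1}$, and hence of each of
these points.

In general a semistable sheaf may become unstable when it is pulled back
along a fibration. This does not happen if there are enough marked points to
spare.

\begin{lm}
Let $\mathcal E$ be a semistable torsion-free sheaf of rank $r$ on $V_j$. If
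$1\le j\le k$ and $k+2r\le n$, then the reflexive pull back of $\mathcal E$
to $V_k$ is semistable.
\end{lm}
We use induction on $r$, the case $r=1$ being trivial. Suppose that the pull
back is unstable. Either the first or the last graded piece of its
Harder--Narasimhan filtration has rank at most $r/2$. After dualizing if
necessary, we may assume that it is the first one, $\mathcal S$. By
induction, $\mathcal S$ remains semistable on $V_{k+r}$.

The permutations of $p_{j+1},\dots,p_{k+r}$ preserve $\gamma$, $\cK_{k+r}$,
and $\pi_j^*\mathcal E$. So the translates of $\mathcal S$ under these
permutations are also semistable on $V_{k+r}$, of the same slope. For
$k\le m\le k+r$, let $\mathcal S_m$ be the sum of the translates under
permutations of $p_{j+1},\dots,p_m$. These $r+1$ sheaves form an increasing
chain, and their ranks lie between $1$ and $r$. So some $\mathcal S_m$ and
$\mathcal S_{m+1}$ have the same generic fiber, and by ($*$) it is defined
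over $\cK_j$. But $\mathcal S_m$ is a quotient of a direct sum of semistable
sheaves of slope $\mu(\mathcal S)$, so
$\mu(\mathcal S_m)\ge\mu(\mathcal S)>\mu(\mathcal E)$. This contradicts the
semistability of $\mathcal E$. $\square$

\begin{prop}
There is an integer $C'_d$ such that $W_n$ is not uniruled for
$n\ge C'_d(v+1)$.
\end{prop}
Let $A$ and $\epsilon$ be as in Proposition 2. Define
$$j_0=1,\qquad j_{a+1}=j_a+A(\dim W_{j_a}+1)\quad(0\le a\le d).$$
Let $\Sigma$ be the set of all $j_a$ and $j_a+1$ for $0\le a\le d$, and put
$$J_0=j_{d+1}+1,\qquad J_1=J_0+1+\sum_{i\in\Sigma}\dim W_i .$$
Since $\dim W_i=v+di$, all these numbers are bounded by a constant times
$v+1$. So it is enough to derive a contradiction when $W_n$ is uniruled and
\begin{equation}
n\ \ge\ J_1+\frac3\epsilon\,\dim W_{J_1}.
\end{equation}
By (D) there is a movable class $\gamma$ with $K_W\cdot\gamma<0$. After
averaging, it is $S_n$-invariant. We put $t=3h/\epsilon$.

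\medskip\noindent{\em Step 1: Positive foliations.}
For $J\le J_1$, let $\cH_J\subset T_{V_J}$ be the part of the
Harder--Narasimhan filtration with slopes greater than $t$. By (5) and (6),
$$-K_{V_J}\cdot\gamma_J>(n-J)h\ge t\dim W_J ,$$
so $\cH_J\ne0$. The Lie bracket $\bigwedge^2\cH_J\to T_{V_J}/\cH_J$ vanishes,
because the source has slopes greater than $2t$ and the target has slopes at
most $t$. Thus $\cH_J$ is a foliation. It is $S_J$-invariant, and by (E) its
leaves are algebraic and rationally connected.

Let $J<J_1$. By Lemma 4 and (6), the pull back of $T_{V_J}/\cH_J$ to
$V_{J+1}$ still has slopes at most $t$. Hence the differential of
$V_{J+1}\to V_J$ maps $\cH_{J+1}$ generically into $\cH_J$.

\medskip\noindent{\em Step 2: Projections of the leaves.}
For $i\le J$, let $U_{i,J}$ be the image of the generic fiber of $\cH_J$ in
the pull back of $T_{V_i}$. By Step 1 we have $U_{i,J+1}\subset U_{i,J}$. The
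dimension of $U_{i,J}$ is at most $\dim W_i$. So we can fix $J$, with
$J_0\le J<J_1$, such that
$$U_{i,J+1}=U_{i,J}\qquad\mbox{for all } i\in\Sigma .$$
By ($*$), the space $U_{i,J}$ is then defined over $\cK_i$ for $i\in\Sigma$.
In other words, it is a distribution on $W_i$.

Let $\Lambda$ be a leaf of $\cH_J$, and let $\Lambda_i$ be the closure of its
image in $W_i$. For $i\in\Sigma$ the varieties $\Lambda_i$ cover $W_i$, and
their tangent spaces are given by this distribution. So they are the general
fibers of a rational map from $W_i$.

\medskip\noindent{\em Step 3: A fiber product.}
For $1\le i<J$, put $e_i=\dim\Lambda_{i+1}-\dim\Lambda_i$, so that
$0\le e_i\le d$. This is the dimension in which $p_{i+1}$ moves along the
leaf when $(F,p_1,\dots,p_i)$ is fixed. By symmetry, it is also the dimension
in which $p_{i+2}$ moves under the same condition. Fixing $p_{i+1}$ as well
cannot increase that dimension, so $e_{i+1}\le e_i$.

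Two consecutive terms of the sequence $e_{j_0},\dots,e_{j_{d+1}}$ must
therefore be equal, say $e_{j_a}=e_{j_{a+1}}=e$. Put $j=j_a$ and
$k=j_{a+1}-j_a$. Then $e_i=e$ for $j\le i\le j+k$.

Let $T=\Lambda_j$, and let $Y\to T$ be the restriction of the family
$W_{j+1}\to W_j$. By Step 2, the varieties $\Lambda_{j+1}$ lying over $T$ are
the general fibers of a rational map $Y\dto Z$. They dominate $T$, so
$Y\dto T\times Z$ is dominant, of relative dimension $e$. By symmetry,
$\Lambda_{j+k}$ is contained in a fiber of $Y^k_T\dto Z^k$. It passes through
a general point and has dimension $\dim T+ke$. So it is a component of a
general fiber. It is rationally connected, and $k\ge A(\dim T+1)$. Thus
Proposition 2 applies to it.

\medskip\noindent{\em Step 4: Comparison of degrees.}
Map $W_J$ to $W_k$ by keeping only the points $p_{j+1},\dots,p_{j+k}$. Let
$\bar\Lambda$ be the Stein image of $\Lambda$, and let $N$ be its dimension.
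If $N=0$, then by symmetry $\Lambda$ is contracted by every projection
$W_J\to W_1$. This is impossible, because $\cH_J\ne0$ and $W_J\to(W_1)^J$ is
generically finite onto its image. So $N>0$.

The variety $\bar\Lambda$ is a finite cover of the Stein image of
$\Lambda_{j+k}$. Proposition 2 and Lemma 3 now give
$$(\epsilon k)^N\ \le\ \Psi_k^N\cdot\bar\Lambda\ \le\
\left(\frac{2kh}t\right)^N=\left(\frac{2\epsilon k}3\right)^N,$$
a contradiction. $\square$

We can now finish the proof of Theorem 1, with $C_d=C'_d+1$. Let $M\dto M'$
be the maximal rationally connected fibration, and let $n\ge C_d(\rho+1)$. A
general fiber of $W_{n-1}\dto M'$ is the space $W_{n-1}$ of a subfamily of
variation $\rho$. By Proposition 3 it is not uniruled. Neither is $M'$
\cite{GHS}. Hence $W_{n-1}$ is not uniruled, and the canonical class of any
smooth projective model of it is pseudoeffective.

Suppose that $W_n$ is not of general type. Then there is a nonzero movable
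class $\gamma$ on $W$ with $K_W\cdot\gamma\le0$, and we may take it to be
invariant. But (5) gives
$$K_W\cdot\gamma\ \ge\ K_{V_{n-1}}\cdot\gamma_{n-1}+h\ >\ 0 .$$
So $W_n$ is of general type, and $X^n_B\dto W_n$ is the required map.
$\square$

\section{Sharpness and Consequences}

We begin with the proof of Theorem 2. Put $w=4d+2$ and
$$Q=y^2-x_1^{2d+1}-\dots-x_{d-1}^{2d+1}.$$
Give each $x_i$ weight $2$ and give $y$ weight $2d+1$. Then $Q$ has weight
$w$, and the weights of the $d$ variables add up to $w-3$. Fix $m\ge3$ with
$mw\ge v$. Let $B$ be a general $(v+1)$-dimensional vector space of
polynomials $b(s)$ of degree at most $mw$. Our family is a compactification
of the family of hypersurfaces
$$F_b=\{Q(x,y)=b(s)\}\subset\A^{d+1}.$$
Proportional polynomials give isomorphic varieties, so the variation is at
most $v$.

We check that the general $F_b$ is of general type. For $d=1$ it is a
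hyperelliptic curve of genus $3m-1$. For $d\ge2$, the variety
$G=\{Q(\xi,\zeta)=1\}$ is birational to a double cover of $\PP^{d-1}$ branched
along a normal crossings divisor of degree $2d+2$. So the forms $d\xi/\zeta$
and $\xi_i\,d\xi/\zeta$ are regular on its smooth projective models, where
$d\xi=d\xi_1\wedge\dots\wedge d\xi_{d-1}$. On the curve $C=\{u^w=b(s)\}$ the
forms $ds/u$, $ds/u^3$, and $s\,ds/u^3$ are regular. The formulas
$x=u^2\xi$, $y=u^{2d+1}\zeta$ define a dominant map $G\times C\dto F_b$. Under
it the form $\omega=dx\wedge ds/y$ pulls back to
$(d\xi/\zeta)\wedge(ds/u^3)$. Hence $\omega$, $x_i\omega$, and $s\omega$ have
regular pull backs, and so they are regular on a smooth projective model of
$F_b$. The canonical map of $F_b$ is therefore generically finite.

Now consider the map $X^n_B\dto\A^n$ given by the coordinates
$s_1,\dots,s_n$. Its general fiber is
$$P_n=\{(b,p_1,\dots,p_n)\in B\times\A^{dn}\ :\ Q(p_i)=b(s_i)\mbox{ for all }i\}.$$
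By \cite{GHS}, it suffices to show that $P_n$ is rationally connected when
$3n<w(v+1)$. Any $v+1$ of the linear forms $b\mapsto b(s_i)$ are independent.
So $P_n$ is an affine space for $n\le v+1$. For larger $n$ it is a complete
intersection in $\A^{dn}$ of $n-v-1$ equations of weight $w$. It has
dimension at least two, and the $a$-invariant of its graded coordinate ring
is
$$w(n-v-1)-(w-3)n=3n-w(v+1)<0 .$$
Near any point other than the origin some $p_i$ is nonzero, and forgetting
$p_i$ gives a smooth map to a variety of the form $P_{n-1}$. A normal graded
Cohen--Macaulay ring with negative $a$-invariant, which has rational
singularities away from the vertex, has rational singularities \cite{Fl,W}.
By induction on $n$, the variety $P_n$ is normal and has rational
singularities. They are Gorenstein, hence canonical. It follows that the base
of the weighted cone $P_n$, with its orbifold divisor, is a Kawamata log
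terminal log Fano pair \cite{K2}. Such a variety is rationally connected
\cite{Z}, and so $P_n$ is too. $\square$

We turn to consequences of Theorem 1. When the base is small, or the moduli
contain few rational curves, the number of factors depends only on $d$.

\begin{cor}
If $M$ is not uniruled, then $W_n$ is of general type for $n\ge C_d$. In
particular, $F^n/\operatorname{Aut}(F)$ is of general type for every
$d$-dimensional canonical model $F$ and every $n\ge C_d$. For a family over a
curve, $W_n$ is of general type for $n\ge2C_d$.
\end{cor}

The number of moduli of a minimal surface of general type is bounded by a
linear function of $\chi$ and $K^2$ \cite{Ca}. By Noether's inequality it is
then at most a constant times $K^2$. This gives the following form of the
main theorem of \cite{H}.

\begin{cor}
There is an absolute constant $C$ such that, for every family of surfaces of
general type whose minimal models have invariant $K^2$, the conclusion of
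Theorem 1 holds for all $n\ge CK^2$.
\end{cor}

Finally, the original motivation for correlation in \cite{CHM} was the
following conjecture.

\begin{conj}[Weak Lang Conjecture]
No positive-dimensional variety of general type over a number field has a
dense set of rational points.
\end{conj}

\begin{cor}
Suppose that the Weak Lang Conjecture holds. Let $X\to B$ be a family of
$d$-dimensional varieties of general type over a number field $K$. Then the
$K$-rational points of $X^n_B$ are not Zariski dense for any
$n\ge C_d(v+1)$.
\end{cor}
Indeed, the dominant map $X^n_B\dto W_n$ is defined over $K$, and $W_n$ is of
general type. $\square$

\end{document}
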